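\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Convergence Analysis of the Gibbs Sampler for Bayesian Dynamic
  Factor and State Space Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Dynamic factor models, and linear state space models with unknown
  system matrices, are commonly fitted with a Gibbs sampler that
  alternates between the latent path and the parameters.  This sampler
  has been in use for three decades, but it has not been known whether
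  it is geometrically ergodic.  We answer the question for standard
  conditionally conjugate priors.  Suppose that $p$ series load on $k$
  factors that follow a vector autoregression of order $\ell$.  Place
  normal priors on the loadings, a matrix normal prior on the
  autoregressive coefficients, and inverse Wishart priors on the
  covariance matrices.  The main result is that the sampler is
  geometrically ergodic if $p>\ell$, and that it is not if $p\le\ell$
  and the series are sufficiently long.  The threshold does not involve
  the data, the hyperparameters or the number of factors.  In
  particular, the sampler for an unrestricted state space model
  converges geometrically with two or more outputs, but not with one
  long output series.  We also show that, when $k$ rows of the loading
  matrix are fixed to identify the factors, the sampler is
  geometrically ergodic for every proper prior on the autoregressive
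  coefficients.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $y_1,\dots,y_T$ be $p$-dimensional observations from the dynamic
factor model
\begin{equation}
  \label{eq:model}
  y_t=\Lambda f_t+e_t, \qquad
  f_t=A_1f_{t-1}+\dots+A_\ell f_{t-\ell}+w_t .
\end{equation}
Here $f_t\in\R^k$ is unobserved, $\Lambda$ is a $p\times k$ matrix of
loadings, and the errors $e_t\sim\mathrm N_p(0,R)$ and
$w_t\sim\mathrm N_k(0,Q)$ are all independent.  Put $d=k\ell$ and
$A=(A_1,\dots,A_\ell)$, and let $x_t\in\R^d$ be the vector obtained by
stacking $f_t,\dots,f_{t-\ell+1}$.  The initial state $x_0$ is
$\mathrm N_d(0,\Omega)$, independently of the errors, with $\Omega$
known and positive definite.  When $\ell=1$, \eqref{eq:model} is the
linear Gaussian state space model.  No relation among $p$, $k$, $\ell$
and $T$ is assumed.

We take the components of $\theta=(\Lambda,R,A,Q)$ to be a priori
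independent, with priors of the following kinds.  (The densities are
recorded in the Appendix.)
\begin{enumerate}
\item[($P1$)] $R$ is block diagonal, with independent proper inverse
  Wishart blocks.  This includes a full matrix, and a diagonal matrix
  with inverse gamma entries.  $Q$ either has a prior of the same kind
  or is a known positive definite matrix.
\item[($P2$)] The rows of $\Lambda$ are independent.  Each row is
  either \textit{fixed} at a known vector, or has a centered
  nondegenerate normal distribution on a subspace of $\R^k$, possibly
  conditioned on a closed convex cone of positive probability.  This
  allows zero and sign restrictions.  A row that is nondegenerate
  normal on all of $\R^k$ is called \textit{free}.
\item[($P3$)] The prior on $A$ is proper.
\end{enumerate}

Write $z=(x_0,f_1,\dots,f_T)$ for the latent path, and $\pi$ for the
posterior distribution of $(z,\theta)$.  Given $\theta$, the path is
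normal, and it can be drawn by the forward filtering, backward sampling
method of Carter and Kohn (1994) and Fr\"uhwirth-Schnatter (1994).
Given $z$, the model splits into two multivariate regressions.  This
leads to the following standard algorithm (see, e.g., Kim and Nelson,
1999; Bai and Wang, 2015).

\medskip\hrule\medskip
\noindent One iteration of the Gibbs sampler:
\begin{enumerate}
\item Draw $z$ from its conditional posterior given $\theta$.
\item Draw $\Lambda$ given $(z,R)$.
\item Draw $R$ given $(z,\Lambda)$.
\item Draw $A$ given $(z,Q)$.
\item Draw $Q$ given $(z,A)$.
\end{enumerate}
\hrule\medskip

Steps that concern known parameters are skipped.  Let $\Phi$ be the
resulting Markov chain.  Monte Carlo standard errors for $\Phi$ rest on
a central limit theorem, and the usual route to such a theorem is
geometric ergodicity (Jones and Hobert, 2001), which is defined in
Section~\ref{sec:chain}.  We prove the following.

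\begin{theorem}
  \label{thm:main}
  Assume $(P1)$--$(P3)$.  The statements below hold for every data set
  and every ordering of the five steps.
  \begin{enumerate}
  \item[(I)] If the fixed rows of $\Lambda$ span $\R^k$, or if the
    prior on $A$ has bounded support, then $\Phi$ is geometrically
    ergodic.
  \item[(II)] If the prior on $A$ is matrix normal and more than $\ell$
    rows of $\Lambda$ are free, then $\Phi$ is geometrically ergodic.
  \item[(III)] There is a number $T_0=T_0(k,\ell)$ with the following
    property.  If the prior on $A$ is nondegenerate normal, all rows of
    $\Lambda$ are free, $p\le\ell$ and $T\ge T_0$, then $\Phi$ is not
    geometrically ergodic.
  \end{enumerate}
\end{theorem}

For unrestricted loadings, parts (II) and (III) give an exact
threshold.

\begin{corollary}
  \label{cor:iff}
  Suppose that all rows of $\Lambda$ are free, the prior on $A$ is
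  matrix normal, and $T\ge T_0(k,\ell)$.  Then $\Phi$ is geometrically
  ergodic if and only if $p>\ell$.
\end{corollary}

In cases (I) and (II) we show that the Markov operator has a spectral
gap in $L^2(\pi)$.  The central limit theorem therefore holds for every
function with a finite posterior variance (Chlebicka, {\L}atuszy\'nski
and Miasojedow, 2025, Theorem 4.1).

The threshold has a simple explanation.  An explosive value of $A$
permits an enormous path, and an enormous path determines $A$ so
precisely that $A$ hardly moves.  The chain escapes only if the path
shrinks.  It turns out that, for each direction of $\R^k$ in which the
path is large, shrinking it by a factor $\epsilon$ costs at most a
factor $\epsilon^{\ell}$ in volume.  In return, each free row of
$\Lambda$ gains a factor $\epsilon^{-1}$ of room.

Earlier convergence results cover parts of the model.  Pitt and
Shephard (1999) computed exact rates for an autoregression observed
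with noise, in a setting where the target is Gaussian.
Papaspiliopoulos and Roberts (2008) studied latent Gaussian models with
an unknown location parameter.  Lindsten, Douc and Moulines (2015) and
Awadelkarim et al.\ (2026) analyzed samplers for the latent variables
with the dynamics held fixed.  The two closest papers are Ekvall and
Jones (2021), who proved geometric ergodicity for vector
autoregressions in which $f_t$ is observed, and Brown (2024), who
proved it for errors-in-variables regression.  Brown's theorem
essentially covers \eqref{eq:model} when $A=0$, $Q$ is known and the
loadings are free.  Both papers find a drift function whose one-step
expectation is bounded.  We know of no earlier result that establishes
or refutes geometric ergodicity of $\Phi$ when the path and the
dynamics are both unknown.

Section~\ref{sec:chain} describes the posterior and the Markov chain.
In Section~\ref{sec:cond} we reduce geometric ergodicity to the absence
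of certain nearly invariant sets, show that the data may be replaced by
zeros, and locate the sets that remain to be considered.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and
Section~\ref{sec:ex} applies it to common specifications.

\section{The posterior and the Gibbs Markov chain}
\label{sec:chain}

We write $|\cdot|$ for the Euclidean norm of a vector or matrix.  Define
\[
y=(y_1,\dots,y_T),\quad F=(f_1,\dots,f_T),\quad
X=(x_0,\dots,x_{T-1}),\quad Z=(x_0,\dots,x_T),
\]
and let $W=F-AX$ and $E=y-\Lambda F$ be the two matrices of residuals.
With respect to the product of Lebesgue measure for $z$ and the prior
for $\theta$, the posterior has density proportional to
\begin{equation}
  \label{eq:post}
  (\det Q\,\det R)^{-\frac T2}\exp\Big\{-\frac12\Big(
  |\Omega^{-\frac12}x_0|^2+|Q^{-\frac12}W|^2+|R^{-\frac12}E|^2\Big)\Big\}.
\end{equation}
When $y=0$, the sum of the three squares is a positive definite
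quadratic form in $z$, which we denote by $\|z\|_\theta^2$.

The state space $\X$ consists of the points $\omega=(z,\theta)$ allowed
by the prior, with $Q$ and $R$ positive definite.  For each block
$i\in\{z,\Lambda,R,A,Q\}$, let $P_i$ be the kernel that redraws that
block from its full conditional.  On $L^2(\pi)$, it is conditional
expectation given the other blocks.  The kernel $P$ of $\Phi$ is the
product of the $P_i$ in the chosen order.

The function \eqref{eq:post} is positive and continuous, and its
integral over any one block is a locally bounded function of the other
blocks.  Hence, for each compact $\mathsf C\subset\X$, there is a
function $g_{\mathsf C}>0$ such that
\begin{equation}
  \label{eq:minor}
  P(\omega,d\omega')\ge g_{\mathsf C}(\omega')\,\pi(d\omega'),
  \qquad \omega\in\mathsf C .
\end{equation}
Since $P(\omega,\cdot)$ has a positive density with respect to $\pi$
for every $\omega$, the chain is Harris ergodic (Tierney, 1994).  It is
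\textit{geometrically ergodic} if there is a $\rho<1$ such that
$\|P^N(\omega,\cdot)-\pi\|=O(\rho^N)$ for $\pi$-almost every $\omega$,
where $\|\cdot\|$ is total variation distance.

\section{A Conductance and Drift Analysis of $\Phi$}
\label{sec:cond}

For a measurable set $S$, put $s_i=P_i1_S$ and
\[
\cE_i(S)=\int_SP_i(\omega,S^c)\,\pi(d\omega)=\int s_i(1-s_i)\,d\pi .
\]
Call a sequence of sets $(S_n)$ a \textit{trap} if $0<\pi(S_n)\le1/2$
and $\cE_i(S_n)=o(\pi(S_n))$ for every block $i$.  Given a trap, let
$\nu_n=\pi(\cdot\,|\,S_n)$.  The measure $\nu_nP_i$ has density
$s_i/\pi(S_n)$, so
\begin{equation}
  \label{eq:inv}
  \|\nu_nP_i-\nu_n\|=\cE_i(S_n)/\pi(S_n)\to0 .
\end{equation}
We may therefore calculate under $\nu_n$ as though any one block had
just been redrawn.  A function on $\X$ is called \textit{tight} if it
is bounded in $\nu_n$-probability as $n\to\infty$.  By \eqref{eq:inv}
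and Markov's inequality, a function $g\ge0$ is tight whenever $P_ig$ is
tight for some $i$.

Part (c) of the next lemma is related to the use of drift functions to
prove Poincar\'e inequalities (Bakry et al., 2008).

\begin{lemma}
  \label{lem:trap}
  Let $(S_n)$ be a trap.
  \begin{enumerate}
  \item[(a)] $\nu_n(\mathsf C)\to0$ for every compact $\mathsf C$, and
    $\pi(S_n)\to0$.
  \item[(b)] For any one block, there is a trap whose sets do not
    depend on that block.
  \item[(c)] Let $V$ be positive and finite almost everywhere.  If
    $P_{i_1}\cdots P_{i_m}V\le\lambda V+L$ for some blocks
    $i_1,\dots,i_m$, some $\lambda\in(0,1)$ and some $L<\infty$, then
    $V$ is tight.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) By \eqref{eq:minor} and \eqref{eq:inv},
  \[
  \nu_n(\mathsf C)\int_{S_n^c}g_{\mathsf C}\,d\pi\le\nu_nP(S_n^c)\to0 .
  \]
  The integral is bounded away from zero because $\pi(S_n^c)\ge1/2$.
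  The second claim follows from
  $\pi(S_n)\le\nu_n(\mathsf C)+\pi(\mathsf C^c)$.

  (b) Let $S_n'=\{s_i>1/2\}$.  Then
  $\pi(S_n\triangle S_n')=\int\min(s_i,1-s_i)\,d\pi\le2\cE_i(S_n)$.
  Also, $\cE_j(S_n')\le\cE_j(S_n)+2\pi(S_n\triangle S_n')$ for every
  $j$.  In view of (a), $(S_n')$ is a trap once finitely many terms are
  discarded.

  (c) Set $h_{m+1}=V$, $h_j=P_{i_j}h_{j+1}$ and $\rho_j=h_{j+1}/h_j$.
  These functions are positive and finite almost everywhere.  Pass to
  any subsequence along which their joint law under $\nu_n$ converges
  on $[0,\infty]^{2m+1}$.  Under $\nu_nP_{i_j}$, the conditional mean
  of $\rho_j$ given $h_j$ is $1$.  By \eqref{eq:inv} and Fatou's lemma,
  the limit law satisfies $\E[\rho_j\,|\,h_j]\le1$.

  In the limit, then, each $\rho_j$ is finite, and $h_j<\infty$ implies
  $h_{j+1}<\infty$.  By hypothesis, $h_{m+1}<\infty$ implies
  $h_1<\infty$.  So the events $\{h_j=\infty\}$ agree almost surely
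  with a single event $D$.  On $D$ we have $\prod_j\rho_j\ge1/\lambda$,
  and the arithmetic-geometric mean inequality gives
  \[
  m\lambda^{-1/m}\Pr(D)\le\sum_{j=1}^m\E[\rho_j1_D]\le m\Pr(D).
  \]
  Thus $\Pr(D)=0$, and $V$ is tight.
\end{proof}

\begin{proposition}
  \label{prop:crit}
  If there is no trap, then $P$ has norm less than one on the mean zero
  functions in $L^2(\pi)$, and $\Phi$ is geometrically ergodic.  If
  there is a trap, then $\Phi$ is not geometrically ergodic.
\end{proposition}

\begin{proof}
  If there is no trap, then the average of the $P_i$ has positive
  conductance.  It is a positive self-adjoint operator, so Cheeger's
  inequality (Lawler and Sokal, 1988) shows that its norm on mean zero
  functions is less than one.  Chlebicka et al.\ (2025, Theorem 3.1 and
  Corollary 1.2) prove that the same is then true of the product of the
  $P_i$ in any order, and that this product is geometrically ergodic.

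  Now suppose that $\Phi$ is geometrically ergodic.  By Roberts and
  Rosenthal (1997, Proposition 2.1), there are $C<\infty$, $\rho<1$ and
  a $\pi$-integrable $V\ge1$ such that
  $|P^Ng-\pi(g)|\le C\rho^NV$ for all $N$ and all $|g|\le V$.  Taking
  $g=V$ and $N$ large, Lemma~\ref{lem:trap}(c) shows that $V$ is tight
  along any trap.  For all $b$ and $N$,
  \[
  \nu_nP^N(S_n)\le\pi(S_n)+Cb\rho^N+\nu_n(V>b).
  \]
  The left side tends to one by \eqref{eq:inv}.  If we choose $b$ and
  then $N$ large, the right side is eventually below $3/4$.  So no trap
  exists.
\end{proof}

We next remove the data from the problem.  Changing $y$ is not a
bounded perturbation of \eqref{eq:post}, in the sense of Holley and
Stroock (1987), but it becomes one when $R$ is integrated out.

\begin{proposition}
  \label{prop:data}
  If there is a trap for one data set, then there is a trap for every
  data set.
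\end{proposition}

\begin{proof}
  Let $(S_n)$ be a trap for $y$ whose sets do not depend on $R$.  Use
  primes for objects associated with another data set $y'$.  If the
  $j$th block of $R$ has prior $\mathrm{IW}(a_j,\Theta_j)$, and $E_j$
  holds the corresponding rows of $E$, then integrating that block out
  of \eqref{eq:post} leaves a multiple of
  $\det(\Theta_j+E_jE_j^\top)^{-(a_j+T)/2}$.  Since $E-E'=y-y'$ is
  constant, each of $\Theta_j+E_jE_j^\top$ and
  $\Theta_j+E_j'E_j'^\top$ is at most a constant multiple of the other.
  Hence $\pi'(S_n)/\pi(S_n)$ is bounded away from zero and infinity.
  In particular, $\pi'(S_n)\to0$.

  Let $\Theta$ be block diagonal with blocks $\Theta_j$, and set
  \[
  \tau=\tr\{R^{-1}(\Theta+E'E'^\top)\},\quad
  \kappa=|R^{-\frac12}(y-y')|^2,\quad
  \Delta=\tr\{(y-y')^\top R^{-1}E'\}+\kappa/2 .
  \]
  Then $d\pi'/d\pi\propto e^\Delta$, and both $\kappa$ and $|\Delta|$
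  are at most a constant times $\tau$.  Under $\pi'$, the conditional
  law of $\tau$ given all blocks other than $R$ is a fixed chi-square
  law.

  We claim that, for every block $i\ne R$,
  \begin{equation}
    \label{eq:cs}
    P_i'(\omega,S_n^c)\le e^{\kappa/2}P_i(\omega,S_n^c)^{1/2}.
  \end{equation}
  For $A$ and $Q$ this is trivial, since $P_i'=P_i$.  For $z$ and
  $\Lambda$, the conditional is a normal distribution restricted to a
  convex set, $\Delta$ is affine, and the precision matrix dominates the
  Hessian of $|R^{-1/2}E|^2/2$.  The inequality of Brascamp and Lieb
  (1976) bounds the variance of an affine function by its variance
  without the restriction.  So $\Delta$ has variance at most $\kappa$
  under each tilt of the conditional by $e^{t\Delta}$.  That is,
  $t\mapsto\log P_ie^{t\Delta}$ has second derivative at most $\kappa$,
  whence $P_ie^{2\Delta}\le e^\kappa(P_ie^\Delta)^2$.  The
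  Cauchy--Schwarz inequality now gives \eqref{eq:cs}.

  Splitting $S_n$ according to whether $\tau>b$, we obtain
  \[
  \cE_i'(S_n)\le\pi'(S_n)\,\pi'(\tau>b)+C_b\{\pi(S_n)\cE_i(S_n)\}^{1/2},
  \]
  where $C_b$ does not depend on $n$.  As $b$ is arbitrary,
  $\cE_i'(S_n)=o(\pi'(S_n))$.  Finally, $\cE_R'(S_n)=0$.
\end{proof}

In view of Propositions~\ref{prop:crit} and \ref{prop:data}, \textit{we
assume from now on that $y=0$}.  The benefit is that $z$ is then
conditionally centered.  This lets us control the variances by a small
power of each, a type of drift function used for mixed models by
Rom\'an and Hobert (2012).

\begin{proposition}
  \label{prop:tight}
  Along any trap, $R$, $R^{-1}$, $Q$, $Q^{-1}$, $x_0$, $W$, $E$ and
  $\Lambda$ are tight, and $|z|\to\infty$ in $\nu_n$-probability.
\end{proposition}

\begin{proof}
  Each block of $R^{-1}$ is conditionally Wishart with scale matrix at
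  most $\Theta_j^{-1}$, so $R^{-1}$ is tight.  Let $e$ be the $h$th row
  of $E$.  Under $P_R$, the entry $R_{hh}$ is distributed as
  $(\Theta_{hh}+|e|^2)/\chi^2_{T+\delta}$, where $\delta>0$ because the
  prior is proper.  Under $P_z$, the matrix $R^{-1/2}E$ is centered
  normal with covariance at most the identity.  So $|e|^2$ is
  stochastically smaller than $R_{hh}\chi^2_T$.  For small
  $\beta\in(0,1)$, the function $V=R_{hh}^\beta$ therefore satisfies
  \[
  P_zP_RV\le\lambda V+L,\qquad
  \lambda=\E\big[(\chi_T^2)^\beta\big]\,
  \E\big[(\chi^2_{T+\delta})^{-\beta}\big].
  \]
  The derivative of $\lambda$ at $\beta=0$ is
  $\E\log\chi_T^2-\E\log\chi^2_{T+\delta}<0$, so we can arrange that
  $\lambda<1$.  By Lemma~\ref{lem:trap}(c), $R$ is tight.  If $Q$ is
  unknown, the same argument, with $W$ in place of $E$, handles $Q$ and
  $Q^{-1}$.  Since $\|z\|_\theta^2$ is chi-square under $P_z$, it
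  follows that $x_0$, $W$ and $E$ are tight.

  Let $v$ collect the rows of $\Lambda$ that are not fixed.  Its
  conditional density is proportional to $e^{-U}$ on a convex cone of
  some dimension $m$, where $2U(v)$ is the prior quadratic form plus
  $|R^{-1/2}E|^2$.  The value $U(0)$ is tight, because it involves only
  $R^{-1}$ and the rows of $E$ with fixed loadings.  Convexity gives
  $U(v/2)\le\{U(v)+U(0)\}/2$, and a change of variables yields
  $P_\Lambda e^{U/2}\le2^me^{U(0)/2}$.  Hence $U$ is tight, and so is
  $\Lambda$.

  Lastly, when $z$ and $Q^{-1}$ are bounded, the conditional law of $A$
  has a bounded density with respect to its prior.  Thus
  $A1_{\{|z|\le b\}}$ is tight for each $b$.  If $\nu_n(|z|\le b)$ did
  not tend to zero, some compact set would violate
  Lemma~\ref{lem:trap}(a).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We treat the three parts of the theorem in turn.  In the first two we
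rule out traps, and in the third we construct one.

\subsection{Case I: Fixed loadings or bounded dynamics}

\begin{corollary}
  \label{cor:I}
  If the fixed rows of $\Lambda$ span $\R^k$, or if the prior on $A$
  has bounded support, then there is no trap.
\end{corollary}

\begin{proof}
  In the first case, $F$ is a fixed linear function of $E=-\Lambda F$.
  In the second, $|z|\le C(|x_0|+|W|)$ for a constant $C$.  Either way,
  Proposition~\ref{prop:tight} would make $z$ tight along a trap, while
  also forcing $|z|\to\infty$.
\end{proof}

\subsection{Case II: More free series than lags}

Let $B$ be the $d\times d$ companion matrix of $A$, so that
$x_t-Bx_{t-1}$ is $w_t$ followed by zeros.  Let $J$ be the shift matrix
defined by $ZJ=(0,x_0,\dots,x_{T-1})$.  The entries of $Z-BZJ$ are
those of $x_0$ and $W$, together with zeros.

The following deterministic lemma concerns a matrix $B$ that is large
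only in directions where the path is large.  It says that a path with
$r$ large directions can be brought back to size by imposing $r$ linear
conditions that depend only on $B$.

\begin{lemma}
  \label{lem:alg}
  Consider sequences of $d\times d$ matrices $B$ and $d\times(T+1)$
  matrices $Z$ such that $Z-BZJ$ and $B(I+ZZ^\top)^{-1/2}$ are bounded.
  Suppose that $r\ge1$ singular values of $Z$ tend to infinity and the
  others are bounded.  Let $U\Sigma V^\top$ be the part of the singular
  value decomposition belonging to the former, and let $(U,U_\perp)$ be
  orthogonal.
  \begin{enumerate}
  \item[(a)] Exactly $r$ eigenvalues of $B$ tend to infinity in
    modulus, and the others are bounded.
  \item[(b)] Let $\mathcal N$ be the invariant subspace of $B$
    belonging to its $d-r$ bounded eigenvalues.  Suppose that
    $Z'=U\Sigma a+U_\perp b$ has its last column in $\mathcal N$, and
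    that $Z'-BZ'J$ is bounded.  Then $a\to0$ and $b$ is bounded.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The hypotheses imply that $U_\perp^\top Z$ and $BU_\perp$ are
  bounded.  Hence
  \begin{equation}
    \label{eq:large}
    U\Sigma V^\top-BU\Sigma V^\top J=O(1).
  \end{equation}
  Put $\tilde B=\Sigma^{-1}U^\top BU\Sigma$.  Multiplying
  \eqref{eq:large} on the left by $\Sigma^{-1}U^\top$ gives
  $\tilde BV^\top J=V^\top+o(1)$.  So $\tilde B$ is eventually
  invertible, and $G=\tilde B^{-1}=V^\top JV(I+o(1))$ is bounded.
  Moreover, $GV^\top=V^\top J+o(1)$.  Since $J^{T+1}=0$, it follows
  that $G^{T+1}\to0$.  Multiplying \eqref{eq:large} by $U_\perp^\top$
  instead shows that $U_\perp^\top BU\Sigma V^\top J$ is bounded.
  Therefore $H=U_\perp^\top BU\Sigma G$ is bounded, as is
  $D=U_\perp^\top BU_\perp$.  It suffices to prove the lemma along
  subsequences on which $G$, $H$ and $D$ converge.  The limit $G_0$ of
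  $G$ is nilpotent.

  Give a vector $x=U\Sigma a+U_\perp b$ the coordinates $(a,b)$.  The
  relation $x^+=Bx+w$ reads
  \[
  a^+=\tilde Ba+\Sigma^{-1}U^\top(BU_\perp b+w),\qquad
  b^+=H\tilde Ba+Db+U_\perp^\top w .
  \]
  Solving the first equation for $\tilde Ba$, we get
  \begin{equation}
    \label{eq:rec}
    a=Ga^++o(|b|+|w|),\qquad b^+=Ha^++Db+o(|b|)+O(|w|),
  \end{equation}
  with remainders that are linear in $(b,w)$.  Taking $w=0$ shows that,
  in these coordinates, $B$ has matrix $\mathsf L^{-1}\mathsf M$, where
  \[
  \mathsf L=\begin{pmatrix}G&0\\-H&I\end{pmatrix},\qquad
  \mathsf M=\begin{pmatrix}I&0\\0&D\end{pmatrix}+o(1).
  \]
  Its resolvent is $(\zeta\mathsf L-\mathsf M)^{-1}\mathsf L$.  Let
  $D_0=\lim D$.  On any circle about the origin that encloses the
  spectrum of $D_0$, the resolvent converges uniformly to a block lower
  triangular matrix with diagonal blocks $(\zeta G_0-I)^{-1}G_0$ and
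  $(\zeta I-D_0)^{-1}$.  The first block is a polynomial in $\zeta$.
  Integrating around the circle, we find that the spectral projection
  for the enclosed eigenvalues converges to a matrix of the form
  $\big(\begin{smallmatrix}0&0\\ *&I\end{smallmatrix}\big)$.  This
  matrix has rank $d-r$, which proves (a).  Its range is $\{a=0\}$, so
  $|a|\le o(1)|b|$ on $\mathcal N$.

  For (b), let $(a_t,b_t)$, $0\le t\le T$, be the coordinates of the
  columns of $Z'$, and let $\bar b=\max_t|b_t|$.  We have just seen
  that $a_T=o(\bar b)$.  Applying the first relation in \eqref{eq:rec}
  backward in time gives $a_t=o(1+\bar b)$ for all $t$.  Since $b_0$ is
  bounded, applying the second forward in time gives
  $\bar b\le O(1)+o(\bar b)$.  Thus $\bar b$ is bounded and $a\to0$.
\end{proof}

\begin{proposition}
  \label{prop:II}
  If the prior on $A$ is matrix normal and the number $q$ of free rows
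  exceeds $\ell$, then there is no trap.
\end{proposition}

\begin{proof}
  Suppose that $(S_n)$ is a trap.  By Lemma~\ref{lem:trap}(b), we may
  assume that its sets do not depend on $\Lambda$.  We will map a fixed
  fraction of $S_n$ into $S_n$ while multiplying its probability by an
  arbitrarily large number.

  \medskip\noindent{\bf Part I: The shape of a trap}.  Let the prior
  density of $A$ be proportional to
  $\exp[-\frac12\tr\{M(A-\bar A)K(A-\bar A)^\top\}]$.  The gradient of
  the negative conditional log density of $A$ is
  \[
  \Gamma=M(A-\bar A)K-Q^{-1}WX^\top .
  \]
  Under $P_A$, it is centered normal with covariance
  $K\otimes M+XX^\top\otimes Q^{-1}$.  As $XX^\top\le ZZ^\top$, both
  $\Gamma(I+ZZ^\top)^{-1/2}$ and $Q^{-1}WX^\top(I+ZZ^\top)^{-1/2}$ are
  tight.  Hence $AK(I+ZZ^\top)^{-1/2}$ is tight.  The rows of $B$ that
  do not belong to $A$ are constant, so $BK(I+ZZ^\top)^{-1/2}$ is tight
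  as well.  Equivalently, $\hat B(I+\hat Z\hat Z^\top)^{-1/2}$ is tight,
  where
  \[
  \hat B=K^{-1/2}BK^{1/2},\qquad \hat Z=K^{-1/2}Z .
  \]

  Pass to a subsequence along which the singular values of $Z$ and $F$
  converge jointly in law, as elements of $[0,\infty]$.  Choose $r$ and
  $s$ so that, with positive limiting probability, exactly $r$ singular
  values of $Z$ and exactly $s$ singular values of $F$ are infinite.
  By Proposition~\ref{prop:tight}, $r\ge1$.  We can then find $\eta>0$
  and sets $D_n\subset S_n$, with $\nu_n(D_n)\ge\eta$ for large $n$, on
  which the following hold uniformly:
  \begin{itemize}
  \item $R^{\pm1}$, $Q^{\pm1}$, $x_0$, $W$, $\Lambda$, $\Lambda F$ and
    $\hat B(I+\hat Z\hat Z^\top)^{-1/2}$ are bounded;
  \item the $r$ largest singular values of $Z$ and the $s$ largest of
    $F$ tend to infinity, and the others are bounded.
  \end{itemize}
  Each of the $\ell$ blocks of $k$ rows in $Z$ equals $F$ times a fixed
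  matrix, plus a bounded term.  Therefore $r\le s\ell$.  It follows
  that $s\ge1$ and
  \begin{equation}
    \label{eq:count}
    qs-r\ge s(q-\ell)\ge1 .
  \end{equation}

  \medskip\noindent{\bf Part II: Shrinking the path}.  Let $\mathcal N$
  be the invariant subspace of $B$ belonging to its $d-r$ eigenvalues
  of smallest modulus.  It depends only on $A$.  By
  Lemma~\ref{lem:alg}(a), applied to $(\hat B,\hat Z)$, it is well
  defined on $D_n$ for large $n$.  For fixed $A$, the map
  $z\mapsto(x_0,W)$ is a linear bijection.  In the coordinates
  $(x_0,W)$, let $z'$ be the orthogonal projection of $z$ onto the
  subspace $\{x_T\in\mathcal N\}$, which has codimension at most $r$.
  For $\epsilon\in(0,1)$, define
  \[
  \Psi(z,\theta)=(z_\epsilon,\theta),\qquad
  z_\epsilon=\epsilon z+(1-\epsilon)z' .
  \]
  The map $z\mapsto z_\epsilon$ is linear, depends on $\theta$ only
  through $A$, and has determinant at least $\epsilon^r$.

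  Let $Z'$, $F'$ and $F_\epsilon$ be the matrices built from $z'$ and
  $z_\epsilon$.  On $D_n$, the matrix $Z'-BZ'J$ is bounded.
  Lemma~\ref{lem:alg}(b) applies to $K^{-1/2}Z'$ along every sequence
  of points of $D_n$, so its conclusion holds uniformly on $D_n$.  Since
  $U\Sigma=\hat ZV$, it gives $Z'=Z\,o(1)+O(1)$, where $o(1)$ is a
  square matrix.  As $x_0$ is bounded, the first $k$ rows give
  \[
  F'=F\,o(1)+O(1),\qquad F_\epsilon=F\{\epsilon I+o(1)\}+O(1).
  \]
  In particular, $\Lambda F'$ is bounded.  For each $\epsilon$ and all
  large $n$, we conclude that on $D_n$,
  \begin{equation}
    \label{eq:shrink}
    \|z_\epsilon\|_\theta\le C,\qquad
    \det(I+F_\epsilon F_\epsilon^\top)\le C\epsilon^{2s}\det(I+FF^\top).
  \end{equation}
  Here and in the rest of this proof, $C$ and $c$ denote positive
  constants that depend on neither $n$ nor $\epsilon$.

  \medskip\noindent{\bf Part III: Comparing probabilities}.  Let
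  $D_n'=\{\omega\in D_n:\Psi\omega\in S_n\}$, and recall that
  $s_z=\pi(S_n\,|\,\theta)$.  The conditional probability of
  $D_n\setminus D_n'$ given $\theta$ is at most $s_z$.  By the first
  bound in \eqref{eq:shrink} and the change of variables
  $z\mapsto z_\epsilon$, it is also at most $C\epsilon^{-r}(1-s_z)$.
  Hence
  \[
  \pi(D_n\setminus D_n')\le C\epsilon^{-r}\cE_z(S_n)=o(\pi(S_n)),
  \]
  and $\pi(D_n')\ge\eta\,\pi(S_n)/2$ for large $n$.

  Now integrate out the free rows of $\Lambda$.  Let $\bar\pi$ be the
  resulting marginal, and let $\bar D_n$ be the projection of $D_n'$.
  The map $\Psi$ acts on the reduced space, and it sends $\bar D_n$
  into $S_n$, because neither $\Psi$ nor $S_n$ involves $\Lambda$.  For
  a free row $v^\top$ and a constant $b>0$, the prior mean of
  $\exp(-b|v^\top F|^2)$ is within constant factors of
  $\det(I+FF^\top)^{-1/2}$.  On both $\bar D_n$ and $\Psi\bar D_n$, the
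  quantities $R^{\pm1}$, $Q^{\pm1}$, $x_0$, $W$ and the remaining rows
  of $\Lambda F$ are bounded.  By \eqref{eq:post}, the density of
  $\bar\pi$ on these two sets is therefore within constant factors of
  $\det(I+FF^\top)^{-q/2}$.  Using \eqref{eq:shrink} and then
  \eqref{eq:count}, we obtain
  \[
  \pi(S_n)\ge\bar\pi(\Psi\bar D_n)
  \ge c\,\epsilon^{r-qs}\,\bar\pi(\bar D_n)
  \ge\frac{c\,\eta}{2\epsilon}\,\pi(S_n).
  \]
  This is impossible when $\epsilon$ is small.
\end{proof}

\subsection{Case III: At most as many series as lags}

\begin{proposition}
  \label{prop:III}
  Suppose that the prior on $A$ is nondegenerate normal, all rows of
  $\Lambda$ are free, and $p\le\ell$.  If $T$ is sufficiently large in
  terms of $k$ and $\ell$, then there is a trap.
\end{proposition}

\begin{proof}
  Throughout, $T\ge d$ is fixed and $n\to\infty$.  In an exponent of
  $n$, the symbols $C$ and $O(1)$ stand for quantities bounded in terms
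  of $k$ and $\ell$ only.  Other implied constants, including those in
  $\asymp$, may depend on $T$ and the prior.

  \medskip\noindent{\bf Part I: The sets}.  Choose distinct nonzero
  reals $\mu_1,\dots,\mu_d$ and vectors $v_1,\dots,v_d\in\R^k$ with two
  properties.  Any $k$ of the $v_i$ are linearly independent, and the
  stacked vectors
  $\mathbf v_i=(v_i;\mu_i^{-1}v_i;\dots;\mu_i^{1-\ell}v_i)$ form a
  basis of $\R^d$.  Both properties hold generically.  (For the second,
  note that it holds when each coordinate vector is used $\ell$ times.)
  Define a $k\times d$ matrix $\alpha^0$ by
  $\alpha^0\mathbf v_i=\mu_iv_i$.  Its companion matrix has eigenpairs
  $(\mu_i,\mathbf v_i)$.  For some $\rho>0$, the eigenpairs vary
  continuously and keep all of these properties on the ball
  $|\alpha-\alpha^0|\le2\rho$.  For
  $\alpha=(\alpha_1,\dots,\alpha_\ell)$ in this ball, we consider
  \[
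  A=(n\alpha_1,n^2\alpha_2,\dots,n^\ell\alpha_\ell).
  \]
  All estimates below are uniform in $\alpha$.

  The sequence $n^{-t}f_t$ obeys the autoregression with coefficients
  $\alpha$ and errors $n^{-t}w_t$.  Solving it backward from time $T$
  gives
  \begin{equation}
    \label{eq:modes}
    f_t=\sum_{i=1}^dc_i(n\mu_i)^tv_i+O(|W|/n),\qquad 1-\ell\le t\le T,
  \end{equation}
  where $c\in\R^d$ is chosen to make the remainder vanish for
  $t>T-\ell$.  The remainder is a linear function of $W$, and for fixed
  $A$ the map $z\mapsto(c,W)$ is a linear bijection.  Let $\xi(c)$,
  $X(c)$ and $F(c)$ be the values of $x_0$, $X$ and $F$ obtained by
  dropping the remainder.  Then $|\xi(c)|=O(|c|)$ and
  $|c|=O(n^{\ell-1}|\xi(c)|)$.  Define
  \begin{align*}
    \mathcal C&=\Big\{c:\ |\xi(c)|\le n^{1/4},\
    \textstyle\prod_i|c_i|\ge n^{-T/2}\Big\},\\
    S(\varrho)&=\big\{\omega:\ |\alpha-\alpha^0|\le\varrho,\
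    c\in\mathcal C,\ |W|\le n^{1/4}\big\},\qquad\rho\le\varrho\le2\rho .
  \end{align*}
  On $\mathcal C$ we have $n^{-T/2-C}\le|c_i|\le n^\ell$ for each $i$.

  Both $X(c)$ and $F(c)$ are products of three factors: a matrix made
  from the $v_i$, then $\diag(c)$, then a $d\times T$ Vandermonde matrix
  in the numbers $n\mu_i$.  The singular values of the first factor are
  $n^{O(1)}$.  Those of the third are $n^{T+O(1)}$, as its last $d$
  columns show.  So on $S(\varrho)$ the smallest singular values of
  $X(c)$, $F(c)$, $X$ and $F$ are at least $n^{T/2-C}$, which tends to
  infinity if $T$ is large.  The Cauchy--Binet formula now gives
  \begin{equation}
    \label{eq:detX}
    \det(XX^\top)\asymp\det\{X(c)X(c)^\top\}\asymp\kappa_n\prod_ic_i^2,
  \end{equation}
  where $\kappa_n$ is a power of $n$ that does not depend on $\alpha$.
  If $t_1\ge\dots\ge t_d$ are the ordered values of $\log|c_i|$, it
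  also gives
  \begin{equation}
    \label{eq:g}
    g(c):=\det\{F(c)F(c)^\top\}^{-p/2}
    =n^{-pkT+O(1)}\,e^{-p(t_1+\dots+t_k)} .
  \end{equation}

  \medskip\noindent{\bf Part II: The posterior on these sets}.  Let
  $\phi$ and $\psi$ be the marginal prior densities of $x_0$ and $W$.
  With $\Lambda$, $R$ and $Q$ integrated out, the density of $(c,W)$
  given $A$ is proportional to $\phi(x_0)\psi(W)$ times the prior mean
  of $(\det R)^{-T/2}\exp(-|R^{-1/2}\Lambda F|^2/2)$.  On $S(\varrho)$
  this mean is $\asymp\det(FF^\top)^{-p/2}\asymp g(c)$.  For the upper
  bound, replace the prior density of $\Lambda$ by a constant and use
  $\E(\det R)^{-(T-k)/2}<\infty$.  For the lower bound, confine $R$ to
  a compact set.  Also $\phi(x_0)\asymp\phi(\xi(c))$, by
  \eqref{eq:modes}.

  Thus, conditionally on $A$ and on $S(\varrho)$, the law of $(c,W)$ is
  within constant factors of a product measure.  Under it, $W$ has
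  density proportional to $\psi$ on $\{|W|\le n^{1/4}\}$, so $W$ is
  tight.  The law of $c$ is proportional to
  $\gamma(dc)=\phi(\xi(c))g(c)1_{\mathcal C}(c)\,dc$.  Put
  $u=\sqrt{\log n}$.  We claim that, with probability tending to one,
  \begin{equation}
    \label{eq:inside}
    |\xi(c)|\le\log n\qquad\text{and}\qquad
    \prod_i|c_i|\ge n^{-T/2}e^{u}.
  \end{equation}

  The region $1/2\le|c_i|\le1$ shows that
  $\gamma(\mathcal C)\ge n^{-pkT-C}$.  Both $g$ and the volume of
  $\mathcal C$ are bounded by powers of $n$, so the normal tail of
  $\phi$ gives the first inequality.  Let $\mathcal B$ be the part of
  $\mathcal C$ where the second fails.

  Suppose first that $\ell=1$.  Then $p=1$ and $d=k$, and $g(c)$ is
  exactly proportional to $\prod_i|c_i|^{-1}$.  In the coordinates
  $\log|c_i|$ on each orthant, $\gamma$ has density proportional to
  $\phi(\xi(c))$, and $\mathcal B$ has volume $O(u\log^{d-1}n)$.  The
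  part of $\mathcal C$ where $\max_i|c_i|\le1$ has volume
  $\asymp\log^dn$, and $\phi(\xi(c))\asymp1$ there.  Hence
  $\gamma(\mathcal B)=o(\gamma(\mathcal C))$.

  Now let $\ell\ge2$, and let $\mathcal B_1$ be the part of
  $\mathcal B$ where $\max_i|c_i|\le1/n$.  The dilates
  $e^{ju}\mathcal B_1$, for integers $0\le j\le u$, are disjoint
  subsets of $\mathcal C$ on which $\phi(\xi(c))\asymp1$.  The function
  $g$ is homogeneous of degree $-pk\ge-d$.  So each dilate has mass at
  least a constant times $\gamma(\mathcal B_1)$, and
  $\gamma(\mathcal B_1)=O(\gamma(\mathcal C)/u)$.  On
  $\mathcal B\setminus\mathcal B_1$ we have
  $t_1-t_d\ge(\frac T{2d}-2)\log n$.  Splitting $t_1,\dots,t_d$ into
  $\ell\ge2$ consecutive groups of size $k$, we see that
  \[
  \sum_{i\le d}t_i-p\sum_{i\le k}t_i
  \le(\ell-p)\sum_{i\le k}t_i-(t_1-t_d)
  \le\Big(C-\frac T{2d}\Big)\log n .
  \]
  In logarithmic coordinates $\mathcal C$ has volume $O(\log^dn)$, so
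  \eqref{eq:g} gives
  $\gamma(\mathcal B\setminus\mathcal B_1)\le n^{-pkT-T/(2d)+C}$.  For
  large $T$, this is $o(\gamma(\mathcal C))$.  This proves
  \eqref{eq:inside}.

  We choose the radius by a volume growth argument of the kind used by
  Brooks (1981).  On $S(\rho)$ the prior density of $A$ is at least
  $\exp\{-O(n^{2\ell})\}$, and the remaining factors above contribute
  at least a negative power of $n$.  Hence
  $\pi(S(\rho))\ge\exp\{-O(n^{2\ell})\}$.  Among the radii
  $\varrho_j=\rho(1+jn^{-2\ell-1})$, $0\le j\le n^{2\ell+1}$, there are
  therefore two consecutive ones with
  \[
  \pi(S(\varrho_{j-1}))/\pi(S(\varrho_j))\ge e^{-O(1/n)} .
  \]
  Take $S_n=S(\varrho_j)$ and $\nu_n=\pi(\cdot\,|\,S_n)$.  Then
  $\pi(S_n)\to0$, because $|A|\to\infty$ on $S_n$.  With
  $\nu_n$-probability tending to one,
  $|\alpha-\alpha^0|\le\varrho_{j-1}$ and \eqref{eq:inside} holds.

  \medskip\noindent{\bf Part III: The updates}.  Start from $\nu_n$.
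  The updates of $\Lambda$, $R$ and $Q$ never leave $S_n$, and under
  $\nu_n$ these blocks have their exact conditional laws.  Since $W$ is
  tight, so are $Q$ and $Q^{-1}$.  So is $|R^{-1/2}E|^2$, which is
  dominated by a chi-square variable.  Thus
  $\|z\|_\theta=O_P(\log n)$.  Below, a star marks the value after one
  update.

  When $z$ is redrawn, $x_0^*$ and $W^*$ are tight, and hence so is
  $\xi(c^*)$.  Each $c_i$ is a linear function of $z$.  So $c_i^*$ is
  centered normal, with standard deviation at least
  $|c_i|/\|z\|_\theta$.  It follows that
  $\prod_i|c_i/c_i^*|=O_P(\log^dn)=o_P(e^u)$.  By \eqref{eq:inside},
  the new state lies in $S_n$ with probability tending to one.

  When $A$ is redrawn, the conditional precision matrix $\mathcal H$ is
  at least $XX^\top\otimes Q^{-1}$.  At the current value of $A$, the
  gradient of the negative conditional log density is
  $O(n^\ell)-Q^{-1}WX^\top$.  Its $\mathcal H^{-1}$-norm is at most
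  \[
  |Q^{1/2}|\,O(n^{\ell-T/2+C})+|Q^{-1/2}W|,
  \]
  which is tight for large $T$.  Hence the $\mathcal H$-norm of
  $A^*-A$ is tight, and so is $(A^*-A)X$.  This has two consequences.
  First, $|\alpha^*-\alpha|=O_P(n^{-T/2+C})=o_P(n^{-2\ell-1})$ for
  large $T$.  Second, $W^*$ is tight.  The path has not changed, so
  \eqref{eq:modes}, applied with $A^*$, gives $\xi(c^*)=x_0+o_P(1)$ and
  $X(c^*)=X+o_P(1)$.  Therefore \eqref{eq:detX} holds for $c^*$ as
  well, and $\prod_i|c_i^*|\asymp\prod_i|c_i|$.  Once more the new
  state lies in $S_n$ with probability tending to one.  Thus $(S_n)$ is
  a trap.
\end{proof}

By Propositions~\ref{prop:crit} and \ref{prop:data}, the three parts of
Theorem~\ref{thm:main} follow from Corollary~\ref{cor:I},
Proposition~\ref{prop:II} and Proposition~\ref{prop:III}, respectively.

\section{Examples and the scope of the results}
\label{sec:ex}

A common way to identify \eqref{eq:model} is to set the top $k\times k$
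block of $\Lambda$ equal to the identity and leave $Q$ unknown (Bai and
Wang, 2015).  Part (I) of Theorem~\ref{thm:main} then gives geometric
ergodicity for every lag order and sample size.  The prior on $A$ may be
any proper prior.  For instance, it may be a normal prior with an
arbitrary covariance matrix, truncated to the stationary region or not.

Another common choice takes $Q=I$ and makes the top block of $\Lambda$
lower triangular with a positive diagonal (Geweke and Zhou, 1996).
Here $p-k$ rows are free.  Under a matrix normal prior on $A$, part
(II) gives geometric ergodicity whenever $p>k+\ell$.

The bounded support condition in part (I) covers static factor
analysis, where $A=0$, and models with a known transition matrix.  It
also covers factors that follow separate scalar autoregressions with
coefficients restricted to the stationary region, since that region is
bounded.  In these cases no condition on $p$ is needed.

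In system identification, one often leaves all the system matrices
unrestricted and takes $\ell=1$ (see, e.g., Wills et al., 2012).
Suppose that the entries of $\Lambda$ and $A$ are independent standard
normal variables a priori.  Then $\Phi$ is geometrically ergodic as
soon as there are two output series, however large the state dimension
may be.  With a single output series of length at least $T_0(k,1)$, it
is not geometrically ergodic for any data set.

The results are qualitative.  They give no numerical bound on the
convergence rate, and we have not tried to find the smallest $T_0$.
The sets constructed in Case III have very small posterior probability,
so the failure of geometric ergodicity may not be visible in a typical
run.  Finally, Case II uses the Kronecker form of the prior covariance
of $A$.  We do not know whether its conclusion holds for all normal
priors, or for a multivariate autoregression truncated to the
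stationary region.

\section*{Appendix: Matrix Normal and Inverse Wishart Distributions}

\begin{description}
\item[Matrix normal] The $k\times d$ matrix $A$ is matrix normal if its
  density is proportional to
  \[
  \exp\Big[-\frac12\tr\big\{M(A-\bar A)K(A-\bar A)^\top\big\}\Big],
  \]
  where $\bar A$ is arbitrary, and $M$ and $K$ are positive definite
  matrices of orders $k$ and $d$.

\item[Inverse Wishart] An $m\times m$ positive definite matrix $R$ is
  $\mathrm{IW}(a,\Theta)$, with $a>m-1$ and $\Theta$ positive definite,
  if its density is proportional to
  \[
  (\det\Theta)^{\frac a2}(\det R)^{-\frac{a+m+1}2}
  \exp\Big\{-\frac12\tr(\Theta R^{-1})\Big\},
  \]
  with a constant that depends only on $a$ and $m$.  Then $R^{-1}$ is
  Wishart with mean $a\Theta^{-1}$, $\tr(\Theta R^{-1})\sim\chi^2_{am}$,
  and $\Theta_{hh}/R_{hh}\sim\chi^2_{a-m+1}$.  By \eqref{eq:post}, a
  block of $R$ with prior $\mathrm{IW}(a_j,\Theta_j)$ has full
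  conditional $\mathrm{IW}(a_j+T,\Theta_j+E_jE_j^\top)$.  The same holds
  for the blocks of $Q$, with $W$ in place of $E$.
\end{description}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Awadelkarim, E., Bolin, D., Jin, X., Simas, A.~B. and Wallin, J.
  (2026).  Geometric ergodicity of Gibbs samplers for linear latent
  models with GIG variance mixtures.  arXiv:2602.07944.
\item Bai, J. and Wang, P. (2015).  Identification and Bayesian
  estimation of dynamic factor models.  \textit{J. Bus. Econom.
    Statist.} \textbf{33} 221--240.
\item Bakry, D., Barthe, F., Cattiaux, P. and Guillin, A. (2008).  A
  simple proof of the Poincar\'e inequality for a large class of
  probability measures including the log-concave case.
  \textit{Electron. Commun. Probab.} \textbf{13} 60--66.
\item Brascamp, H.~J. and Lieb, E.~H. (1976).  On extensions of the
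  Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including
  inequalities for log concave functions, and with an application to
  the diffusion equation.  \textit{J. Funct. Anal.} \textbf{22}
  366--389.
\item Brooks, R. (1981).  A relation between growth and the spectrum of
  the Laplacian.  \textit{Math. Z.} \textbf{178} 501--508.
\item Brown, A. (2024).  Geometric ergodicity of Gibbs samplers for
  Bayesian error-in-variable regression.  \textit{Electron. J. Stat.}
  \textbf{18}.  arXiv:2209.08301.
\item Carter, C.~K. and Kohn, R. (1994).  On Gibbs sampling for state
  space models.  \textit{Biometrika} \textbf{81} 541--553.
\item Chlebicka, I., {\L}atuszy\'nski, K. and Miasojedow, B. (2025).
  Solidarity of Gibbs samplers: the spectral gap.  \textit{Ann. Appl.
    Probab.} \textbf{35}.  arXiv:2304.02109.
\item Ekvall, K.~O. and Jones, G.~L. (2021).  Convergence analysis of a
  collapsed Gibbs sampler for Bayesian vector autoregressions.
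  \textit{Electron. J. Stat.} \textbf{15} 691--721.
\item Fr\"uhwirth-Schnatter, S. (1994).  Data augmentation and dynamic
  linear models.  \textit{J. Time Series Anal.} \textbf{15} 183--202.
\item Geweke, J. and Zhou, G. (1996).  Measuring the pricing error of
  the arbitrage pricing theory.  \textit{Rev. Financ. Stud.} \textbf{9}
  557--587.
\item Holley, R. and Stroock, D. (1987).  Logarithmic Sobolev
  inequalities and stochastic Ising models.  \textit{J. Stat. Phys.}
  \textbf{46} 1159--1194.
\item Jones, G.~L. and Hobert, J.~P. (2001).  Honest exploration of
  intractable probability distributions via Markov chain Monte Carlo.
  \textit{Statist. Sci.} \textbf{16} 312--334.
\item Kim, C.-J. and Nelson, C.~R. (1999).  \textit{State-Space Models
    with Regime Switching}.  MIT Press.
\item Lawler, G.~F. and Sokal, A.~D. (1988).  Bounds on the $L^2$
  spectrum for Markov chains and Markov processes: a generalization of
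  Cheeger's inequality.  \textit{Trans. Amer. Math. Soc.} \textbf{309}
  557--580.
\item Lindsten, F., Douc, R. and Moulines, E. (2015).  Uniform
  ergodicity of the particle Gibbs sampler.  \textit{Scand. J. Stat.}
  \textbf{42} 775--797.
\item Papaspiliopoulos, O. and Roberts, G. (2008).  Stability of the
  Gibbs sampler for Bayesian hierarchical models.  \textit{Ann.
    Statist.} \textbf{36} 95--117.
\item Pitt, M.~K. and Shephard, N. (1999).  Analytic convergence rates
  and parameterization issues for the Gibbs sampler applied to state
  space models.  \textit{J. Time Series Anal.} \textbf{20} 63--85.
\item Roberts, G.~O. and Rosenthal, J.~S. (1997).  Geometric ergodicity
  and hybrid Markov chains.  \textit{Electron. Commun. Probab.}
  \textbf{2} 13--25.
\item Rom\'an, J.~C. and Hobert, J.~P. (2012).  Convergence analysis of
  the Gibbs sampler for Bayesian general linear mixed models with
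  improper priors.  \textit{Ann. Statist.} \textbf{40} 2823--2849.
\item Tierney, L. (1994).  Markov chains for exploring posterior
  distributions (with discussion).  \textit{Ann. Statist.} \textbf{22}
  1701--1762.
\item Wills, A., Sch\"on, T.~B., Lindsten, F. and Ninness, B. (2012).
  Estimation of linear systems using a Gibbs sampler.  In
  \textit{Proceedings of the 16th IFAC Symposium on System
    Identification}.
\end{list}}

\end{document}
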